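\documentclass[letterpaper,11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[unicode]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\cP}{\mathcal{P}}

\title{The Integrality Gap of Packing Common Bases Exceeds Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Packing common bases of two matroids is an intractable problem that includes the settings of Rota's basis conjecture and Woodall's conjecture. Its linear relaxation is tractable, and so one would like to know how far the fractional optimum $\nu^*$ can be from the integral optimum $\nu$. The classical examples satisfy $\nu^*\le\nu+1$, and the largest ratio $\nu^*/\nu$ that they attain is $2$.

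We show that neither of these bounds holds in general. For every $k\ge2$, we construct edge-colored planar graphs that have no $k$ disjoint rainbow spanning trees, although the fractional optimum is arbitrarily close to $k+1/2$. Hence the integrality gap is at least $5/2$. The construction applies to any pair of matroids with a common base, and it shows that deciding the existence of $k$ disjoint common bases remains hard under the promise $\nu^*\ge k+1/2-\varepsilon$. We also prove that $\nu^*\ge3$ guarantees two disjoint common bases in a class of matroids that contains our examples. Whether the gap is bounded for general matroids remains open.

\bigskip

\noindent\textbf{Keywords:} Matroid intersection, Packing common bases, Integrality gap, Rainbow spanning tree, Strongly base orderable matroid
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Several classical theorems of combinatorial optimization say that a packing problem is solved by rounding down the optimum of its linear relaxation. This is the case for perfect matchings of a bipartite graph (see~\cite{schrijver2003}), and, by two theorems of Edmonds, for bases of a matroid~\cite{edmonds1965} and for arborescences with a given root~\cite{edmonds1973}. All three are instances of packing common bases of two matroids. Let $\nu$ denote the maximum number of pairwise disjoint common bases. Let $\nu^*$ denote the maximum total weight that can be put on the common bases so that each element receives weight at most one. A theorem of Davies and McDiarmid~\cite{davies1976} implies that $\nu=\lfloor\nu^*\rfloor$ whenever both matroids are strongly base orderable. Rota's basis conjecture~\cite{huang1994} and Woodall's conjecture on dijoins~\cite{woodall1978} can also be stated as packing problems for common bases; see~\cite{berczi2021}.

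In general, the problem is hard. B\'erczi and Schwarcz~\cite{berczi2021} showed that polynomially many independence queries do not suffice to decide whether $\nu\ge2$. For a graphic matroid and a partition matroid, the common bases are the \emph{rainbow spanning trees} of an edge-colored graph. This case was shown to be NP-hard by B\'erczi, Cs\'aji and Kir\'aly~\cite{berczi2023} and by H\"orsch, Kaiser and Kriesell~\cite{horsch2024}. In contrast, $\nu^*$ can be computed in polynomial time from Edmonds' description of the common base polytope~\cite{edmonds1970}. This leads to the problem of determining the \emph{integrality gap}, that is, the supremum of $\nu^*/\nu$ over all pairs of matroids with a common base.

Approximate results are known for several neighboring problems. Aharoni and Berger~\cite{aharoni2006} proved that if the ground set is covered by $k$ independent sets in each of two matroids, then it is covered by $2k$ common independent sets. Arndt, Moseley, Pruhs, Swamy and Zlatin~\cite{arndt2026} made this algorithmic. Cornu\'ejols, Liu and Ravi~\cite{cornuejols2024} proved Woodall's conjecture up to a constant factor, and Montgomery and Sauermann~\cite{montgomery2025} proved Rota's conjecture asymptotically. No constant upper bound is known for the integrality gap of packing common bases.

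The standard lower bound comes from $K_4$ with its three perfect matchings as color classes. Its rainbow spanning trees are the four stars, so $\nu=1$ and $\nu^*=2$. Replacing each edge of one star by $k-1$ parallel edges gives $\nu=k-1$ and $\nu^*=k$; these graphs are due to McDiarmid (see~\cite{chow2009,horsch2024}). Schrijver's counterexample to the Edmonds--Giles conjecture~\cite{schrijver1980} has the same two optimum values as $K_4$. In all these examples the obstruction is one of parity, and it arises only because a packing of size $k$ would have to use all the available capacity. One may therefore ask whether any surplus removes it, that is, whether $\nu^*>k$ implies $\nu\ge k$. If so, the integrality gap would be exactly $2$. To our knowledge, no example with $\nu^*>\nu+1$ has appeared in the literature.

\paragraph{Our results}
We answer this question in the negative for every $k\ge2$.

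\begin{theorem}\label{thm:gap}
For every integer $k\ge2$ and every $\varepsilon>0$, there exist a planar graphic matroid and a partition matroid on a common ground set such that $\nu^*\ge k+\frac12-\varepsilon$ and $\nu\le k-1$. In particular, the integrality gap of packing common bases is at least $5/2$, already for rainbow spanning trees of planar graphs.
\end{theorem}

Theorem~\ref{thm:gap} is a special case of a general transformation. It raises the fractional optimum of an arbitrary instance and does not change whether $k$ disjoint common bases exist.

\begin{theorem}\label{thm:transform}
Let $k\ge2$ and $t\ge0$ be integers, and let $\bM_1$ and $\bM_2$ be matroids on the same $n$ elements that have a common base. Then one can construct matroids $\bM'_1$ and $\bM'_2$ on $O(3^tk^2n)$ elements with the following properties.
\begin{enumerate}
\item[\rm(a)] $\nu^*(\bM'_1,\bM'_2)\ge k+\frac12(1-3^{-t})$.
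\item[\rm(b)] $\nu(\bM'_1,\bM'_2)\ge k$ if and only if $\nu(\bM_1,\bM_2)\ge k$.
\item[\rm(c)] For $i=1,2$, up to renaming elements, $\bM'_i$ is obtained by adding parallel elements to the direct sum of $\bM_i$ and some further matroids. These are graphic of rank at most $3$ for $i=1$, and uniform of rank $1$ for $i=2$.
\end{enumerate}
\end{theorem}

Consequently, the hardness of the problem is not confined to instances with tight capacities.

\begin{theorem}\label{thm:hard}
Fix $k\ge2$ and $\varepsilon>0$. It is NP-hard to decide whether a graphic matroid and a partition matroid have $k$ disjoint common bases, even under the promise that $\nu^*\ge k+\frac12-\varepsilon$. For general matroids with $\nu^*\ge\frac52-\varepsilon$, the existence of two disjoint common bases cannot be decided with polynomially many independence queries.
\end{theorem}

The transformation replaces an element by a gadget built on $K_4$. The gadget has the same integral capacity as the element, but a larger fractional capacity. Three elements of the gadget can be replaced in the same way, which increases the fractional capacity further. The use of $K_4$ and of McDiarmid's graphs as gadgets is not new; see, e.g.,~\cite{horsch2024}. The strategy of repeated substitution appears in the work of Rizzi~\cite{rizzi1999}, who used gadgets built on the Petersen graph to obtain $r$-graphs without two disjoint perfect matchings. The contribution here is a gadget for which this strategy works within matroid intersection.

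We do not determine the integrality gap, nor do we decide whether it is finite. However, we show that for two disjoint common bases, the building blocks used here cannot raise the bound from $5/2$ to $3$.

\begin{theorem}\label{thm:three}
Suppose that each of $\bM_1$ and $\bM_2$ is a direct sum of strongly base orderable matroids and graphic matroids of rank at most $3$. If $\nu^*(\bM_1,\bM_2)\ge3$, then $\bM_1$ and $\bM_2$ have two disjoint common bases.
\end{theorem}

\paragraph{Organization}
Section~\ref{sec:preliminaries} fixes the notation and states the known results that we use. In Section~\ref{sec:expansion}, we define the gadget and analyze its effect on integral and fractional packings. Theorems~\ref{thm:gap}, \ref{thm:transform}, and~\ref{thm:hard} are proved in Section~\ref{sec:lower}, and Theorem~\ref{thm:three} in Section~\ref{sec:upper}.

\section{Preliminaries}
\label{sec:preliminaries}

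Our terminology follows~\cite{oxley2011,schrijver2003}. Graphs may have parallel edges. We write $X+e$ and $X-e$ for $X\cup\{e\}$ and $X\setminus\{e\}$. For a nonempty set $X$, let $\bU(X)$ be the uniform matroid of rank $1$ on $X$. A \textbf{partition matroid} is a direct sum of such matroids. The matroid obtained from $\bM$ by renaming $e$ to $e'$ is denoted by $\bM[e\to e']$.

It is convenient to allow capacities. An \textbf{instance} is a triple $\cP=(\bM_1,\bM_2,c)$, where $\bM_1$ and $\bM_2$ are matroids on a finite set $E$ and $c\colon E\to\ZZ_{>0}$. A \textbf{weighting} $\lambda$ assigns a nonnegative real number to each common base. Its \textbf{size} is $\sum_B\lambda(B)$, and the \textbf{load} of $e\in E$ is $\sum_{B\ni e}\lambda(B)$. A weighting is a \textbf{fractional packing} if the load of every $e\in E$ is at most $c(e)$. A \textbf{$k$-packing} is a sequence of $k$ common bases, not necessarily distinct, such that every $e\in E$ lies in at most $c(e)$ of them.

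Let $\nu^*(\cP)$ be the maximum size of a fractional packing, and let $\nu(\cP)$ be the largest $k$ for which a $k$-packing exists. When $c\equiv1$, we write $\nu^*(\bM_1,\bM_2)$ and $\nu(\bM_1,\bM_2)$. Capacities can be removed in the usual way.

\begin{lemma}\label{lem:copies}
Let $\cP=(\bM_1,\bM_2,c)$ be an instance. For $i=1,2$, let $\bM'_i$ be obtained from $\bM_i$ by replacing each element $e$ with $c(e)$ parallel copies. Then $\nu(\bM'_1,\bM'_2)=\nu(\cP)$ and $\nu^*(\bM'_1,\bM'_2)=\nu^*(\cP)$.
\end{lemma}

\begin{proof}
A common base of $\bM'_1$ and $\bM'_2$ consists of one copy of each element of a common base of $\cP$. Forgetting the choice of copies turns an integral or fractional packing into one for $\cP$ of the same size. Conversely, given a $k$-packing of $\cP$, assign distinct copies of $e$ to the bases that contain $e$. Given a fractional packing of $\cP$, divide the weight of each base equally among all choices of copies.
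\end{proof}

The \textbf{base polytope} $P(\bM)\subseteq\RR^E$ is the convex hull of the incidence vectors of the bases of $\bM$. We use the polyhedral forms of the matroid intersection and matroid union theorems.

\begin{theorem}[Edmonds~\cite{edmonds1970}]\label{thm:intersection}
For matroids $\bM_1$ and $\bM_2$ on the same ground set, $P(\bM_1)\cap P(\bM_2)$ is the convex hull of the incidence vectors of their common bases.
\end{theorem}

\begin{theorem}[cf.~{\cite[Chapter~42]{schrijver2003}}]\label{thm:union}
Let $\bM$ be a matroid on $E$, and let $k$ be a positive integer with $kP(\bM)\cap[0,1]^E\ne\emptyset$. Then the unions of $k$ pairwise disjoint bases of $\bM$ are the bases of a matroid $\bM^{(k)}$, and $P(\bM^{(k)})=kP(\bM)\cap[0,1]^E$.
\end{theorem}

A matroid is \textbf{strongly base orderable} if, for any two bases $B$ and $B'$, there is a bijection $\sigma\colon B\to B'$ such that $(B\setminus X)\cup\sigma(X)$ is a base for every $X\subseteq B$. This class is closed under restrictions and direct sums. It contains all gammoids, and hence all partition matroids and the graphic matroids of all graphs with no $K_4$ minor; see~\cite{oxley2011,schrijver2003}.

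\begin{theorem}[Davies and McDiarmid~\cite{davies1976}]\label{thm:dm}
Let $\bM_1$ and $\bM_2$ be strongly base orderable matroids on $E$. If $E$ can be partitioned into $k$ independent sets in each of them, then $E$ can be partitioned into $k$ common independent sets.
\end{theorem}

Finally, we state the two hardness results from which we reduce.

\begin{theorem}[H\"orsch, Kaiser and Kriesell~\cite{horsch2024}; for $k=2$ also~\cite{berczi2023}]\label{thm:hkk}
Fix $k\ge2$. Given a graph that is the union of $k$ disjoint spanning trees and a partition of its edges into color classes of size $k$, it is NP-hard to decide whether the edge set can be partitioned into $k$ rainbow spanning trees.
\end{theorem}

\begin{theorem}[B\'erczi and Schwarcz~\cite{berczi2021}]\label{thm:bs}
No algorithm decides with polynomially many independence queries whether the ground set of two matroids can be partitioned into two common bases.
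\end{theorem}

\section{Expansion of an Element}
\label{sec:expansion}

Fix an integer $k\ge2$. All weightings in this section and the next have size at most $k+1$, so a capacity of $k+1$ imposes no restriction.

\subsection{Construction of the Gadget}

Consider the complete graph on $\{0,1,2,3\}$. For $\{i,j,l\}=\{1,2,3\}$, let $a_i$ be the edge joining $0$ and $i$, and let $b_i$ be the edge joining $j$ and $l$. Add an edge $u_i$ parallel to $a_i$ for each $i$, and let $\bK$ be the graphic matroid on these nine edges.

Eight sets consist of one edge from each pair $\{a_i,b_i\}$. The four that contain an odd number of $b_1,b_2,b_3$ are triangles. The other four are the \textbf{stars}
\[
S_0\coloneqq\{a_1,a_2,a_3\},\quad
S_1\coloneqq\{a_1,b_2,b_3\},\quad
S_2\coloneqq\{b_1,a_2,b_3\},\quad
S_3\coloneqq\{b_1,b_2,a_3\}.
\]
Take three further elements $v_1,v_2,v_3$, and put $Q\coloneqq\{\,a_i,b_i,u_i,v_i\mid i=1,2,3\,\}$. A \textbf{reduced star} is a set of the form $S-a_i+u_i+v_i$, where $S$ is a star and $a_i\in S$.

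\begin{definition}[Expansion]\label{def:expansion}
Let $\cP=(\bM_1,\bM_2,c)$ be an instance on a set $E$ disjoint from $Q$, and let $e\in E$ have capacity $k-1$. The \textbf{expansion} of $\cP$ at $e$ is the instance $\cP'=(\bM'_1,\bM'_2,c')$ on $(E-e)\cup\{e^1,e^2\}\cup Q$, where $e^1$ and $e^2$ are new elements and
\begin{align*}
\bM'_1&\coloneqq\bM_1[e\to e^1]\ \oplus\ \bU(\{e^2,v_1,v_2,v_3\})\ \oplus\ \bK,\\
\bM'_2&\coloneqq\bM_2[e\to e^2]\ \oplus\ \bU(\{e^1,u_1,u_2,u_3\})\ \oplus\ \bigoplus_{i=1}^3\bU(\{a_i,b_i,v_i\}).
\end{align*}
The elements of $E-e$ keep their capacities. Each $a_i$ has capacity $k-1$, each $b_i$ has capacity $1$, and all other new elements have capacity $k+1$.
\end{definition}

For the rest of this section, $\cP$, $e$, and $\cP'$ are as in Definition~\ref{def:expansion}. The next lemma shows that $e^1$ and $e^2$ together play the role of $e$.

\begin{lemma}\label{lem:bases}
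The following statements hold.
\begin{enumerate}
\item[\rm(a)] Let $B'$ be a common base of $\cP'$. Then $B'$ contains both or neither of $e^1$ and $e^2$. In the first case, $(B'\cap E)+e$ is a common base of $\cP$ and $B'\cap Q$ is a star. In the second case, $B'\cap E$ is a common base of $\cP$.
\item[\rm(b)] Let $B$ be a common base of $\cP$. If $e\in B$ and $S$ is a star, then $(B-e+e^1+e^2)\cup S$ is a common base of $\cP'$. If $e\notin B$ and $S$ is a reduced star, then $B\cup S$ is a common base of $\cP'$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), let $\alpha\coloneqq|B'\cap\{a_1,a_2,a_3,b_1,b_2,b_3\}|$. As $\bK$ has rank $3$, the base $B'$ contains $3-\alpha$ of the elements $u_i$. As $B'$ meets each set $\{a_i,b_i,v_i\}$ exactly once, it also contains $3-\alpha$ of the elements $v_i$. By the second summands of $\bM'_1$ and $\bM'_2$, each of $e^1\in B'$ and $e^2\in B'$ is then equivalent to $\alpha=3$. In either case, the first summands show that the stated set is a base of both $\bM_1$ and $\bM_2$. If $\alpha=3$, then $B'\cap Q$ is a spanning tree with one edge from each pair $\{a_i,b_i\}$, and so it is a star.

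For (b), note that a star is a base of $\bK$ and remains one when $a_i$ is replaced by the parallel edge $u_i$. Every star and every reduced star meets each set $\{a_i,b_i,v_i\}$ exactly once. The two second summands contribute $e^2$ and $e^1$ in the first case, and $v_i$ and $u_i$ in the second. Thus the given set meets every summand of $\bM'_1$ and $\bM'_2$ in a base.
\end{proof}

We call the common base of $\cP$ in (a) the \textbf{projection} of $B'$, and the common base of $\cP'$ in (b) the \textbf{extension} of $B$ by $S$.

\subsection{Integral and Fractional Packings}

With respect to $k$-packings, the gadget behaves exactly like an element of capacity $k-1$.

\begin{lemma}\label{lem:integral}
The instance $\cP'$ has a $k$-packing if and only if $\cP$ has one.
\end{lemma}

\begin{proof}
Take a $k$-packing of $\cP'$. The projections of its members respect the capacities on $E-e$, so it suffices to show that one of them avoids $e$. Suppose that all of them contain $e$. By Lemma~\ref{lem:bases}(a), every member meets $Q$ in a star. For each $i$, the elements $a_i$ and $b_i$ are then used $k$ times in total, which is the sum of their capacities. Hence each $b_i$ is used exactly once, and $b_1,b_2,b_3$ are used three times in total. This is impossible, because every star contains an even number of them.

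Conversely, let $B_1,\dots,B_k$ be a $k$-packing of $\cP$. Since $c(e)=k-1$, we may assume that $e\notin B_1$. Extend $B_1$ by the reduced star $\{u_1,v_1,b_2,b_3\}$. For $j\ge2$, extend $B_j$ by $S_0$ if $e\in B_j$, and by the reduced star $\{u_1,v_1,a_2,a_3\}$ otherwise. Each $a_i$ is used at most $k-1$ times and each $b_i$ at most once, so the extensions form a $k$-packing of $\cP'$.
\end{proof}

The parity argument does not apply to fractional packings, where each of $S_1,S_2,S_3$ may be taken with weight $1/2$. The weight of the bases avoiding $e$ can therefore be used to lower the loads of $a_1,a_2,a_3$ further. Note that the next lemma does not assume that $\lambda$ respects the capacities.

\begin{lemma}\label{lem:fractional}
Let $k\le N\le k+1$ and $0\le s\le\frac12$. Let $\lambda$ be a weighting of $\cP$ of size $N$ in which the load of $e$ is at most $N-3s$. Then $\cP'$ has a weighting of size $N$ such that
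\begin{enumerate}
\item[\rm(a)] each element of $E-e$ has the same load as in $\lambda$,
\item[\rm(b)] each $b_i$ has load $1$, and
\item[\rm(c)] each $a_i$ has load at most $N-1-s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\ell$ be the load of $e$. We first define nonnegative weights $\mu$ on the stars and the reduced stars. Put
\[
\mu(S_0)\coloneqq N-\tfrac32,\qquad
\mu(S_i)\coloneqq\tfrac12-s,\qquad
\mu(S_i-a_i+u_i+v_i)\coloneqq s\qquad(i=1,2,3),
\]
and let all other weights be zero. The total weight is $N$. The sets containing $b_i$ have total weight $2(\frac12-s)+2s=1$, and those containing $a_i$ have total weight $(N-\frac32)+(\frac12-s)=N-1-s$.

The stars have total weight $N-3s\ge\ell$. Every star $S$ contains some $a_i$, and so weight can be moved from $S$ to the reduced star $S-a_i+u_i+v_i$. Such a move leaves the totals at $b_1,b_2,b_3$ unchanged and does not increase those at $a_1,a_2,a_3$. We move weight in this way until the stars have total weight $\ell$ and the reduced stars have total weight $N-\ell$.

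Now let $B$ be a common base of $\cP$ with $\lambda(B)>0$. If $e\in B$, then $\ell>0$, and for each star $S$ we give weight $\lambda(B)\mu(S)/\ell$ to the extension of $B$ by $S$. If $e\notin B$, then $N-\ell>0$, and for each reduced star $S$ we give weight $\lambda(B)\mu(S)/(N-\ell)$ to the extension of $B$ by $S$. By Lemma~\ref{lem:bases}(b), this is a weighting of $\cP'$. The extensions of a fixed $B$ have total weight $\lambda(B)$, so the size is $N$ and (a) holds. The extensions by a fixed $S$ have total weight $\mu(S)$, which gives (b) and (c).
\end{proof}

One round of expansions already gives a ratio larger than $2$.

\begin{example}\label{ex:small}
Let $k=2$ and $N=7/3$. Start with the colored $K_4$ with unit capacities, whose common bases are $S_0,\dots,S_3$. Give weight $5/6$ to $S_0$ and weight $1/2$ to each of the other stars. Each $b_i$ has load $1$, while each $a_i$ has load $4/3=N-1$, which exceeds its capacity. Now expand at $a_1$, $a_2$, and $a_3$, using three disjoint copies of the gadget, and apply Lemma~\ref{lem:fractional} with $s=1/3$ each time. In every copy, the six elements of capacity $1$ have load at most $1$. The resulting instance has rank $15$ and $\nu^*\ge7/3$, while $\nu=1$ by Lemma~\ref{lem:integral}.
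\end{example}

\section{Lower Bound and Hardness}
\label{sec:lower}

\subsection{Adjusting the Capacities}

Expansion applies to elements of capacity $k-1$. We first express a unit capacity by means of such elements. Like the reduction to partition matroids by Harvey, Kir\'aly and Lau~\cite{harvey2011}, the operation separates the roles of an element in the two matroids.

\begin{definition}[Splitting]\label{def:splitting}
Let $\cP=(\bM_1,\bM_2,c)$ be an instance on $E$, and let $e\in E$ have capacity $1$. The \textbf{splitting} of $\cP$ at $e$ replaces $e$ by new elements $e^1$, $e^2$, and $f_j,g_j,h_j$ for $j=1,\dots,k-1$. Its two matroids are
\begin{align*}
&\bM_1[e\to e^1]\ \oplus\ \bU(\{e^2,h_1,\dots,h_{k-1}\})\ \oplus\ \bigoplus_{j=1}^{k-1}\bU(\{f_j,g_j\}),\\
&\bM_2[e\to e^2]\ \oplus\ \bU(\{e^1,g_1,\dots,g_{k-1}\})\ \oplus\ \bigoplus_{j=1}^{k-1}\bU(\{f_j,h_j\}).
\end{align*}
The elements of $E-e$ keep their capacities. Each $f_j$ has capacity $k-1$, and all other new elements have capacity $k+1$.
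\end{definition}

\begin{lemma}\label{lem:splitting}
Let $\cP'$ be the splitting of $\cP$ at $e$. If $\cP$ has a common base, then so does $\cP'$. Moreover, $\cP'$ has a $k$-packing if and only if $\cP$ has one.
\end{lemma}

\begin{proof}
Let $F\coloneqq\{f_1,\dots,f_{k-1}\}$. For a common base $B'$ of $\cP'$, the conditions $g_j\in B'$, $f_j\notin B'$, and $h_j\in B'$ are equivalent. They hold for at most one $j$, and each of $e^1$ and $e^2$ lies in $B'$ exactly when they hold for no $j$. Hence the common bases of $\cP'$ are precisely the following sets, where $B$ ranges over the common bases of $\cP$:
\begin{align*}
&(B-e+e^1+e^2)\cup F&&\text{if $e\in B$},\\
&B\cup(F-f_j+g_j+h_j)\quad(j=1,\dots,k-1)&&\text{if $e\notin B$}.
\end{align*}
This proves the first statement.

In a $k$-packing of $\cP'$, each $f_j$ is missing from some member, and no member misses two elements of $F$. Thus at least $k-1$ members are of the second form, and the corresponding bases $B$ form a $k$-packing of $\cP$. Conversely, a $k$-packing of $\cP$ has $k-1$ members that avoid $e$. Lift them to $\cP'$ using $k-1$ distinct indices $j$, and lift the remaining member arbitrarily. Each $f_j$ is then used at most $k-1$ times, and we obtain a $k$-packing of $\cP'$.
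\end{proof}

\subsection{Iterated Expansion}

Define $s_j\coloneqq\frac12(1-3^{-j})$ for $j=0,1,2,\dots$. These numbers satisfy
\begin{equation}\label{eq:recurrence}
s_0=0,\qquad 0\le s_j<\tfrac12,\qquad 3s_{j+1}=1+s_j.
\end{equation}
By the last identity, the conclusion of Lemma~\ref{lem:fractional}(c) for $s=s_j$ is exactly the hypothesis of that lemma for $s=s_{j+1}$.

\begin{proof}[Proof of Theorem~\ref{thm:transform}]
Start with $(\bM_1,\bM_2,c)$, where $c\equiv1$, and split at each of the $n$ original elements. Denote the result by $\cP_0$, and let $L_0$ be the set of the $(k-1)n$ elements $f_j$ created by the splittings. For $j=0,1,\dots,t$, obtain $\cP_{j+1}$ from $\cP_j$ by expanding at the elements of $L_j$ one after another, each time with a new copy of the gadget. Let $L_{j+1}$ consist of the elements $a_1,a_2,a_3$ of all these copies. Every element of $L_j$ has capacity $k-1$, so the expansions are defined. Finally, let $\bM'_1$ and $\bM'_2$ be obtained from $\cP_{t+1}$ as in Lemma~\ref{lem:copies}.

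We have $|L_j|=3^j(k-1)n$. Each expansion increases the number of elements by $13$, and all capacities are at most $k+1$. Hence the final ground set has $O(3^tk^2n)$ elements. Property (c) is immediate from Definitions~\ref{def:expansion} and~\ref{def:splitting}, and property (b) follows from Lemmas~\ref{lem:copies}, \ref{lem:integral}, and~\ref{lem:splitting}.

To prove (a), put $N\coloneqq k+s_t$. We show by induction on $j=0,1,\dots,t+1$ that $\cP_j$ has a weighting of size $N$ with the following property:
\begin{quote}
$(*)$\quad every element of $L_j$ has load at most $N-3s_j$, and every other element has load at most its capacity.
\end{quote}
By Lemma~\ref{lem:splitting}, the instance $\cP_0$ has a common base. Give it weight $N$. Since $s_0=0$ and all elements outside $L_0$ have capacity $k+1>N$, property $(*)$ holds for $j=0$.

Suppose that $(*)$ holds for some $j\le t$. Apply Lemma~\ref{lem:fractional} with $s=s_j$ at each element of $L_j$ in turn. By part (a) of the lemma, one application does not change the loads of the other elements already present, so the hypothesis remains valid for the later applications. Each new element $b_i$ has load $1$, which is its capacity. Each new element of capacity $k+1$ has load at most $N$. Each element of $L_{j+1}$ has load at most $N-1-s_j$, and this equals $N-3s_{j+1}$ by~\eqref{eq:recurrence}. Thus $(*)$ holds for $j+1$.

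For $j=t+1$, the elements of $L_{t+1}$ have load at most $N-1-s_t=k-1$, which is their capacity. The weighting is therefore a fractional packing of $\cP_{t+1}$ of size $k+s_t$, and (a) follows from Lemma~\ref{lem:copies}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Choose $t$ with $3^{-t}\le2\varepsilon$, and apply Theorem~\ref{thm:transform} to $\bM_1=\bM_2=\bU(\{e\})$. This pair has $\nu=1<k$. Hence the resulting pair satisfies $\nu\le k-1$ and $\nu^*\ge k+\frac12-\varepsilon$. By property (c), $\bM'_2$ is a partition matroid, and $\bM'_1$ is the graphic matroid of a connected graph whose blocks have at most four vertices. Such a graph is planar. For $k=2$, we get $\nu=1$ and $\nu^*/\nu\ge\frac52-\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Consider an input of the problem in Theorem~\ref{thm:hkk} or Theorem~\ref{thm:bs}, with $k=2$ in the latter case. By matroid intersection, we can test in polynomial time whether there is a common base $B$ with $k|B|$ equal to the size of the ground set. If there is none, the answer is negative. Otherwise, the answer is positive if and only if $\nu\ge k$.

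In that case, apply Theorem~\ref{thm:transform} with a constant $t$ such that $3^{-t}\le2\varepsilon$. We obtain an equivalent input of linear size that satisfies the promise. If the original matroids are a graphic matroid and a partition matroid, then so are the new ones, and they can be constructed in polynomial time. For general matroids, property (c) shows that an independence query to $\bM'_i$ can be answered with at most one query to $\bM_i$. The two assertions now follow from Theorems~\ref{thm:hkk} and~\ref{thm:bs}.
\end{proof}

\section{Upper Bound for Small Graphic Components}
\label{sec:upper}

To prove Theorem~\ref{thm:three}, we pass from a set that splits into three bases in each matroid to a subset that splits into two, in such a way that no copy of $K_4$ survives. The following lemma shows that this requirement can be imposed by a matroid. We denote the all-one vector by $\mathbf{1}$.

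\begin{lemma}\label{lem:inner}
Let $\bM$ be a matroid on $W$ that is strongly base orderable or graphic of rank at most $3$, and suppose that $W$ is the union of three disjoint bases. Then there is a matroid $\bN$ on $W$ such that
\begin{enumerate}
\item[\rm(a)] $\frac23\mathbf{1}\in P(\bN)$, and
\item[\rm(b)] every base $Z$ of $\bN$ is the union of two disjoint bases of $\bM$, and the restriction $\bM|Z$ is strongly base orderable.
\end{enumerate}
\end{lemma}

\begin{proof}
The three bases show that $\frac13\mathbf{1}\in P(\bM)$. If $\bM$ is strongly base orderable, then $\bN\coloneqq\bM^{(2)}$ has the required properties by Theorem~\ref{thm:union}.

Otherwise, $\bM$ is the graphic matroid of a loopless graph with four vertices and nine edges in which all six pairs of vertices are adjacent. A parallel class has at most three edges, one in each base. The sizes of the six classes are therefore $(3,2,1,1,1,1)$ or $(2,2,2,1,1,1)$. If a set $Z$ misses some class, then the subgraph formed by $Z$ has no $K_4$ minor, and $\bM|Z$ is strongly base orderable.

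In the first case, let $T$ be the class of size three. Each of the three bases contains one edge of $T$, so $W\setminus T$ is the union of three disjoint bases of $\bM/T$. Let $\bN$ be the direct sum of the uniform matroid of rank $2$ on $T$ and the matroid $(\bM/T)^{(2)}$. Then (a) holds by Theorem~\ref{thm:union}. A base $Z$ of $\bN$ consists of two edges of $T$ and two disjoint bases of $\bM/T$, and hence it is the union of two disjoint bases of $\bM$. As $Z$ has six edges and two of them are parallel, it misses a class. This proves (b).

In the second case, let $X$ be the union of the three classes of size one, and put $Y\coloneqq W\setminus X$. The pairs of nonparallel edges of $Y$ are the bases of a matroid of rank $2$. The bases of its dual are the four-element subsets of $Y$ that meet all three classes in $Y$. Let $\bN$ be the direct sum of this dual and the uniform matroid of rank $2$ on $X$. By symmetry, every element lies in two thirds of the bases of $\bN$, which gives (a).

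In this case, a base $Z$ of $\bN$ forms a $K_4$ with one edge deleted and another edge doubled. In particular, it misses a class. It has six edges, any two vertices span at most two of them, and any three vertices span at most four. Thus the incidence vector of $Z$ lies in $2P(\bM)$, and $Z$ is the union of two disjoint spanning trees by Theorem~\ref{thm:union}. This proves (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Let $E$ be the ground set, and take a fractional packing of size exactly $3$. Its load vector lies in $3P(\bM_i)\cap[0,1]^E$ for $i=1,2$. By Theorems~\ref{thm:intersection} and~\ref{thm:union}, the matroids $\bM_1^{(3)}$ and $\bM_2^{(3)}$ have a common base $W$.

Fix $i\in\{1,2\}$. The set $W$ meets each of the given summands of $\bM_i$ in a union of three disjoint bases of that summand. Apply Lemma~\ref{lem:inner} to the restriction of each summand to $W$, and let $\bN_i$ be the direct sum of the resulting matroids.

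Both $\bN_1$ and $\bN_2$ have ground set $W$, and $\frac23\mathbf{1}\in P(\bN_1)\cap P(\bN_2)$. By Theorem~\ref{thm:intersection}, they have a common base $Z$. For $i=1,2$, the set $Z$ is the union of two disjoint bases of $\bM_i$, and $\bM_i|Z$ is strongly base orderable. Theorem~\ref{thm:dm} then partitions $Z$ into two common independent sets. Since $|Z|$ is twice the rank of $\bM_1$ and of $\bM_2$, both parts are common bases.
\end{proof}

\section{Concluding Remarks}

We have seen that a fractional surplus below $1/2$ neither guarantees $k$ disjoint common bases nor makes their existence easier to decide (Theorems~\ref{thm:gap} and~\ref{thm:hard}). The constant $1/2$ is the fixed point of the recurrence~\eqref{eq:recurrence}, so deeper iteration of our argument does not improve it. In the class of Theorem~\ref{thm:three}, the supremum of $\nu^*$ over the pairs with $\nu=1$ lies between $5/2$ and $3$, and we do not know its exact value.

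For general matroids, we leave the following two questions open.

\begin{question}
Does $\nu\ge\lfloor\nu^*\rfloor-1$ hold for every pair of matroids? In particular, if the ground set can be partitioned into three bases in each of two matroids, must there be two disjoint common bases?
\end{question}

\begin{question}
Is the integrality gap of packing common bases finite? If so, is it equal to $5/2$?
\end{question}

\end{document}
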